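# Large odd character sums and $L(1,\chi)$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Partial sums of Dirichlet characters are closely tied to the values of $L$-functions at $s=1$. Let $q$ be a prime and $\chi$ an odd character modulo $q$. The average of $\sum_{n\le N}\chi(n)$ over a period has modulus $\sqrt q\,|L(1,\chi)|/\pi$, so that
$$M(\chi):=\max_{N\le q}\Big|\sum_{n\le N}\chi(n)\Big|\ \ge\ \frac{\sqrt q}{\pi}|L(1,\chi)|.$$
This inequality is the classical source of large character sums, and it is natural to ask how far it is from an equality when either side is large.

Put $m(\chi):=e^{-\gamma}\pi M(\chi)/\sqrt q$, and let $\Phi_q^-(\tau)$ be the proportion of odd characters with $m(\chi)>\tau$. Let $I_0$ be the modified Bessel function of order $0$, let $H:=I_0'/I_0$, and set
$$A_j:=\int_0^\infty\big(H(\lambda)-\mathbf 1_{\lambda>1}\big)(\log\lambda)^j\frac{d\lambda}{\lambda},\qquad A:=-A_0=0.0885\ldots,\qquad \eta:=e^{-\gamma}\log 2 .$$
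Granville and Soundararajan [5] showed that $|L(1,\chi)|>e^\gamma\tau$ for a proportion $\exp(-(1+o(1))e^{\tau+A}/\tau)$ of the characters. The distribution of $m(\chi)$ was studied by Montgomery and Vaughan [10] and by Bober and Goldmakher [1]. Bober, Goldmakher, Granville and Koukoulopoulos [2] then bounded the proportion of characters with $m(\chi)>\tau$ between
$$\exp\Big(-(1+o(1))\frac{e^{\tau+A-\eta}}{\tau}\Big)\quad\text{and}\quad\exp\Big(-(1+o(1))\frac{e^{\tau-2-\eta}}{\tau}\Big).$$
After their Theorem 1.2 they made two predictions. The first is that the lower bound is sharp. The second is that
$$\frac{\pi}{\sqrt q}M(\chi)\approx|L(1,\chi)|+\log 2\tag{1}$$
when these quantities are large. They also noted that in their computations the left side of (1) tends to be slightly the larger.

The first prediction was recently proved by Dong, Wang, Zhang and Zhao [4], who also treat even and quadratic characters and describe the typical large *even* sum up to $o(\sqrt q)$. As far as we know, (1) has remained open. Theorem 2.1 of [2] compares $m(\chi)$ with the Euler product of $L(1,\chi)$, modified at one unspecified prime, with error $O(\sqrt\tau\log\tau)$. For quadratic characters the error $O(\log \tau)$ is obtained in [3].

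In this paper we prove (1) and find the next term. Define
$$W(v):=-\int_0^\infty\big(1-H(1/x)\big)\log|2\cos\pi vx|\,\frac{dx}{x}\quad(v>0),\qquad \kappa:=\sup_{v>0}W(v).$$
By Lemma 4.1 below, $\kappa$ is positive and is attained on a compact set $\mathcal V\subset(0,\infty)$. We write $\log_j$ for the $j$-fold iterated logarithm.

**Theorem 1.** *Let $q$ be a prime and $\tau_0\le\tau\le\log_2q-2\log_4q$, where $\tau_0$ is a large constant. Let $\mathcal C$ be either the set of odd characters modulo $q$ with $m(\chi)>\tau$, or the set of those with $|L(1,\chi)|>e^\gamma\tau$. For all $\chi\in\mathcal C$, with at most $|\mathcal C|\exp(-e^\tau/\tau^6)$ exceptions, we have*
$$\frac{\pi}{\sqrt q}M(\chi)=|L(1,\chi)|+\log2+\frac{\kappa}{\tau}+O\big(\tau^{-4/3}\big).$$

Let $N_\chi$ be any point at which $M(\chi)$ is attained. Theorem 2.1 of [2] leaves undetermined the fraction that approximates $N_\chi/q$. For families of trace functions, Lebreton [9] showed that large maxima occur near the middle of the period. We show that this is also true for odd characters, and we determine the distance to the middle.

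**Theorem 2.** *For the non-exceptional characters of Theorem 1 we have*
$$\Big|\frac{N_\chi}{q}-\frac12\Big|=v_\chi\exp\big(-e^{-\gamma}|L(1,\chi)|-A\big),$$
*where the distance from $v_\chi$ to $\mathcal V$ tends to $0$ uniformly as $\tau\to\infty$. Moreover $|N_\chi-q/2|\asymp qe^{-\tau}$.*

The constant $\kappa$ also appears in the distribution function, for which we obtain one term beyond the asymptotic of [4].

**Theorem 3.** *Let $B:=1+\eta-A_1-A^2/2-e^{-\gamma}\kappa$. In the range of Theorem 1,*
$$\Phi_q^-(\tau)=\exp\left(-\frac{e^{\tau+A-\eta}}{\tau}\Big(1+\frac B\tau+O\big(\tau^{-4/3}\big)\Big)\right).$$

*Remark.* Our range of $\tau$ is shorter than that of [2] by $O(\log_4q)$. We do not prove that $\mathcal V$ is a single point. The constants are ineffective, since we use the Siegel–Walfisz theorem.

As in [2], we first reduce to a sum over smooth numbers. We then fix the values of $\chi$ at the small primes, a device also used in [4], and control the remaining primes by the Laplace transform at a saddle point $s\asymp e^\tau$. A first application of this bound shows that $\chi$ is close to $1$ at the small primes. A second application then shows that $\chi(p)$ may be replaced by its tilted mean $H(s/p)$, with an error $o(1/\tau)$. Finally we maximize the resulting deterministic series, and this produces $W$.

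We now fix some notation. Throughout, $s$ is large, $t:=\log s$, and $s(\log t)^{3/2}\le\log q$. We put
$$y:=s/t^{10},\qquad Y:=st^{20},\qquad X:=\exp(t^{3/2}),\qquad\varepsilon:=t^{-7/5}.$$
The symbol $\sum^*$ denotes a sum over the primes $y<p\le Y$, and $\sigma:=\sum^*1/p\asymp(\log t)/t$. We write $P(n)$ for the largest prime factor of $n$, $\|\theta\|$ for the distance to the nearest integer, and $e(\theta):=e^{2\pi i\theta}$. Let $w(\theta):=1-\cos2\pi\theta\ge0$. For a completely multiplicative $f$ with $|f|\le1$, let
$$F_z(\alpha;f):=\sum_{P(n)\le z}\frac{f(n)w(n\alpha)}{n},\qquad L_z(f):=\sum_{P(n)\le z}\frac{f(n)}n .$$

Let $h_0(x)$ equal $1$ for $x\le y$, $H(s/x)$ for $y<x\le Y$, and $0$ for $x>Y$. Let $h$ be the completely multiplicative function with $h(p)=h_0(p)$, and set
$$\Pi:=L_y(1)\sim e^\gamma t,\qquad Z:={\sum}^*\frac{h(p)}p,\qquad L_0:=L_Y(h),\qquad M_0:=L_0+\log2+\frac\kappa t .$$
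Thus $L_0=\Pi e^Z(1+O(1/y))$.

We use the following standard facts about $H$. It is analytic at $0$, it increases from $0$ to $1$ on $[0,\infty)$, and $0\le H'\le1$. At infinity it has an asymptotic series $1-1/(2\lambda)-1/(8\lambda^2)-\cdots$, which may be differentiated term by term.

## 2. Reduction to smooth numbers

Rankin's trick gives, for $N\ge1$,
$$\sum_{P(n)\le Y}\frac{\min(1,n/N)}{n}\le N^{-1/\log Y}\sum_{P(n)\le Y}n^{-1+1/\log Y}\ll tN^{-1/\log Y}.\tag{2.1}$$
For the other integers we use moments whose order depends on the length of the sum, following [8].

**Lemma 2.1.** *For all odd $\chi$ outside a proportion $\exp(-3s/t)$, we have, uniformly in $\alpha\in[0,1]$,*
$$\frac\pi{\sqrt q}\Big|\sum_{n\le\alpha q}\chi(n)\Big|=|F_Y(\alpha;\chi)|+O(t^{-3}),\qquad L(1,\chi)=L_Y(\chi)+O(t^{-3}).$$

*Proof.* We use Pólya's expansion [11, (9.19)] and the Pólya–Vinogradov inequality. Up to $O(q^{-1/6}\log q)$, the two left sides are $|\sum_{n\le q^{2/3}}\chi(n)w(n\alpha)/n|$ and $\sum_{n\le q^{2/3}}\chi(n)/n$. By (2.1) it remains to bound the terms with $P(n)>Y$.

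Factor out the $Y$-smooth part of $n$, at the cost of a factor $O(t)$. It then suffices to show that
$$\sum_{\substack{N/2<b\le x\\ p\mid b\Rightarrow p>Y}}\frac{\chi(b)e(b\alpha)}{b}\ll\theta:=(\log N)^{-7}\tag{2.2}$$
for all $\alpha$, all $x\le N$, and all $N=2^jY\le2q^{2/3}$ with $j\ge1$. We may take $\alpha\in(\theta/N)\mathbb Z\cap[0,1]$ and $x\in\theta N\mathbb Z$. This leaves at most $N^{1.1}$ pairs $(\alpha,x)$.

Let $u=\log N/\log Y$ and $2\le k\le s$. The $k$-th power of the sum in (2.2) has the form $\sum_{n\le N^k}a_n\chi(n)$, with $\sum|a_n|\le1$. Also $|a_n|\le k^{uk}(2/N)^k$, because each $n$ that occurs has at most $uk$ prime factors. By orthogonality, the proportion of characters for which the sum exceeds $\theta$ in modulus is at most
$$(1+N^k/q)(2k^u\theta^{-2}/N)^k\le(1+N^k/q)N^{-k\beta},\qquad\beta:=1-\frac{\log(kt^{16})}{\log Y}\ge\frac{4\log t}{\log Y}.$$
Here we used $2\theta^{-2}\le t^{16u}$. Considering $k\le t^2$ and $k>t^2$ separately, we see that $k\beta\ge3/2$.

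If $N>\sqrt q$, take $k=2$. The exceptional proportion is then $\ll N^{1.12}/q\ll q^{-1/4}$.

If $N\le\sqrt q$, take $k=\min(\lfloor s\rfloor,\lfloor\log q/\log N\rfloor)$. The exceptional proportion is then
$$\ll N^{-k\beta/4}\le t^{-u\lfloor s\rfloor}+\exp\Big(-\frac{\log q\,\log t}{2\log Y}\Big).$$
Since $\log q\ge s$, the sum of these bounds over $N$ is $o(e^{-3s/t})$. ∎

## 3. Estimates for sums over smooth numbers

Write $T(\theta):=F_y(\theta;1)=\Pi+D(\theta)$. Since $w\ge0$, we always have $|F_y(\theta;f)|\le T(\theta)$. The next result is the real part of [2, Lemma 3.4].

**Lemma 3.1.** (a) *We have $D(\theta)=-\sum_{n\le1/\|\theta\|,\,P(n)\le y}1/n+O(1)$.*

(b) *There is an absolute constant $c_0\ge2$ with the following property. Let $c_1\ge2$, let $a/r$ be a reduced fraction with $r\le(\log y)^{c_1}$, and suppose that*
$$|\theta-a/r|=y^{-u}\le\min\big(r^{-1}(\log y)^{-c_1},\ \|\theta\|(\log y)^{-c_0}\big).$$
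*Then, with $\rho$ denoting Dickman's function,*
$$D(\theta)=\log\Big|2\sin\frac{\pi a}{r}\Big|-\frac{\Lambda(r)}{\phi(r)}(1-\rho(u))+O_{c_1}\Big(\frac{\log_2y}{\log y}\Big).$$

We deduce that
$$-\log(1/\|\theta\|)-O(1)\le D(\theta)\le\max(0,\log|2\sin\pi\theta|)+O\Big(\frac{\log t}t\Big)\le1.\tag{3.1}$$
The lower bound follows from (a), and so does the upper bound when $\|\theta\|$ is below a small constant. Otherwise we use Dirichlet's theorem and (b) with $c_1=c_0+1$.

Two elementary facts will also be needed. For completely multiplicative $f,f'$ bounded by $1$, telescoping gives
$$\sum_{P(a)\le y}\frac{|f(a)-f'(a)|}{a}\le\Pi\sum_{p\le y}\frac{|f(p)-f'(p)|}{p-1}.\tag{3.2}$$
Next, $|1-\chi(p)/p|^2=(1-1/p)^2+|\chi(p)-1|^2/p$, and so
$$\log\frac{\Pi}{|L_y(\chi)|}\asymp\sum_{p\le y}\frac{|\chi(p)-1|^2}{p}.\tag{3.3}$$

Let $\mathcal B$ be the set of positive integers all of whose prime factors lie in $(y,Y]$. Then
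$$F_Y(\alpha;f)=\sum_{b\in\mathcal B}\frac{f(b)}{b}F_y(b\alpha;f).\tag{3.4}$$

**Lemma 3.2.** *Let $\|\alpha\|\ge1/4$. Then $T(b\alpha)=\Pi+O(\log t)$ for all $b\in\mathcal B$, apart from a set whose sum of reciprocals is $O(t^{-8})$.*

*Proof.* By (3.1) and (2.1), it suffices to prove the following for $y\le V\le X$: there are $O(Vt^{-10})$ elements $b\in\mathcal B\cap(V,2V]$ with $\|b\alpha\|\le t^{-20}$.

Write $\alpha=a/r+\beta$ with $(a,r)=1$, $r\le\sqrt V$ and $r|\beta|\le1/\sqrt V$. Then $r\ge2$. If $r\ge t^{10}$, the count is $\ll(V/r+1)(rt^{-20}+1)$, which is acceptable.

If $r<t^{10}$, then $(b,r)=1$, so a solution can exist only if $\beta':=r|\beta|\ge1/(4V)$. Every solution satisfies $\|b\beta'\|\le t^{-10}$. Hence the count is $\ll(V\beta'+1)(t^{-10}/\beta'+1)\ll Vt^{-10}$. ∎

**Lemma 3.3.** *Let $\|\alpha\|\ge1/4$, and suppose that $K:=\log t+\sum_{P(a)\le y}|f(a)-1|/a\le t^{2/3}$. Put $c_p:=F_y(p\alpha;f)/F_y(\alpha;f)$. Then $\sum^*|c_p-1|^j/p\ll\sigma(K/t)^j$ for $j=1,2$, and*
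$$F_Y(\alpha;f)=F_y(\alpha;f)\exp\Big({\sum}^*\frac{f(p)c_p}{p}\Big)+O(\sigma^2K).$$

*Proof.* Outside the exceptional set of Lemma 3.2, and in particular for $b=1$, we have $F_y(b\alpha;f)=\Pi+O(K)$. For every $b$ this quantity is $O(t)$. The first claim follows.

Put $E=\exp(\sum^*f(p)/p)=1+O(\sigma)$ and $z=\sum^*f(p)(c_p-1)/p\ll\sigma K/t$. The composite $b\in\mathcal B$ have sum of reciprocals $O(\sigma^2)$, and $\sum_{b\in\mathcal B}f(b)/b=E+O(1/y)$. Thus (3.4) gives
$$F_Y(\alpha;f)=F_y(\alpha;f)(E+z)+O(\sigma^2K).$$
Finally $E+z=Ee^z+O(\sigma|z|)$. ∎

The next lemma shows that if $|F_y(\alpha;\chi)|$ is nearly as large as possible, then $\chi$ is close to $1$.

**Lemma 3.4.** *Let $\|\alpha\|\ge1/4$ and $\Delta:=T(\alpha)-|F_y(\alpha;\chi)|$. Then*
$$\sum_{\substack{p\le y\\ \|p\alpha\|\ge y^{-3/2}}}\frac{|\chi(p)-1|^2}{p}\ll\frac{\Delta\log^2t}{t}+t^{-5}.$$

*Proof.* In this proof $a$ and $n$ run over the $y$-smooth integers. Choose $\zeta$ of modulus $1$ with $\zeta F_y(\alpha;\chi)\ge0$, and put $d(a)=|\zeta\chi(a)-1|^2$. Then
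$$\sum_a\frac{w(a\alpha)d(a)}a=2\Delta,\qquad|\chi(p)-1|^2\le2d(a)+2d(ap).$$
If $\|p\alpha\|\ge y^{-3/2}$, then (3.1) and $e^\gamma>3/2$ give
$$\sum_a\frac{w(a\alpha)w(ap\alpha)}{a}=\Pi+D(\alpha)+D(p\alpha)-\frac{D((p+1)\alpha)+D((p-1)\alpha)}2\gg t.$$
Multiply the inequality for $|\chi(p)-1|^2$ by $w(a\alpha)w(ap\alpha)/(ap)$, and sum over $a$ and $p$. We find that $t$ times the sum in the lemma is
$$\ll\Delta\log t+\sum_n\frac{\omega(n)w(n\alpha)d(n)}n .$$
The terms with $\omega(n)\le\log^2t$ contribute $O(\Delta\log^2t)$. The others contribute $\ll2^{-\log^2t}\sum_n4^{\omega(n)}/n\ll t^{-4}$. ∎

## 4. The maximum of $F_Y(\alpha;h)$

Put $g(x):=(1-H(1/x))/x$. This function is smooth on $[0,\infty)$, with $g'(0)=1/8$ and $g^{(j)}(x)\ll_j(1+x)^{-j-1}$. Let
$$G(z):=\int_0^\infty g(x)e^{-zx}dx\qquad(\operatorname{Re}z\ge0,\ z\ne0).$$
Both $g(x)$ and $xg(x)$ have bounded variation. Integration by parts therefore shows that $G$ is continuous, that $G(z)\ll1/|z|$, and that $G'(z)\ll1/|z|$ for $\operatorname{Re}z>0$.

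**Lemma 4.1.** *The function $W$ is continuous and tends to $-\infty$ as $v\to0$. As $v\to\infty$,*
$$W(v)=\frac{3\zeta(3)}{128\pi^2v^2}+O(v^{-3}).$$
*Consequently $0<\kappa<\infty$, the set $\mathcal V$ is non-empty and compact, and $\operatorname{dist}(v,\mathcal V)\to0$ when $W(v)\to\kappa$.*

*Proof.* Insert the Fourier series $\log|2\cos\pi\theta|=\sum_{j\ge1}(-1)^{j+1}j^{-1}\cos2\pi j\theta$ in the definition of $W$. This is justified by one integration by parts, and it gives
$$W(v)=\sum_{j\ge1}\frac{(-1)^j}{j}\operatorname{Re}G(2\pi ijv).\tag{4.1}$$
So $W$ is continuous. Repeated integration by parts gives $\operatorname{Re}G(i\lambda)=-g'(0)\lambda^{-2}+O(\lambda^{-3})$, whence the asymptotic formula.

For small $v$, the range $x\le1/(4v)$ contributes at most $-c\log(1/v)$ to $W(v)$, for some $c>0$. The remaining range contributes $O(1)$, by parts. ∎

**Lemma 4.2.** *Let $Q:=t^{80}$ and $y\le x\le X$. If $\|r\alpha\|>Q/x$ for all $1\le r\le Q$, then*
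$$\sum_{n\le x}h(n)e(n\alpha)\ll xt^{-4}.$$

*Proof.* We use two classical estimates [6, Lemma 13.8 and Theorem 13.6]. If $|\theta-a/r|\le r^{-2}$ with $(a,r)=1$, and $|a_m|,|b_n|\le1$, then
$$\sum_{\substack{mn\le x\\ m,n>V}}a_mb_ne(mn\theta)\ll x\Big(\frac1V+\frac1r+\frac rx\Big)^{1/2}\log^2x,$$
$$\sum_{n\le x}\Lambda(n)e(n\theta)\ll\Big(\sqrt{rx}+\frac x{\sqrt r}+x^{4/5}\Big)\log^4x.$$

Let $\omega^*(m)$ count the distinct primes greater than $Q$ that divide $m$. There are $O(x/Q)$ integers $n\le x$ that are $Q$-smooth or divisible by the square of such a prime. So our sum equals
$$\sum_{\substack{pm\le x\\ p>Q}}\frac{h(p)h(m)}{1+\omega^*(m)}e(pm\alpha)+O(x/Q).$$
By Dirichlet's theorem and the hypothesis, each $m\alpha$ has an approximation as above with $Q/m<r\le x/Q$.

The first estimate, applied to $\alpha$, bounds the terms with $m>Q^{1/4}$ by $O(xQ^{-1/8}\log^2x)$. Since $h_0$ is monotonic, the second estimate bounds the contribution of each $m\le Q^{1/4}$ by $O(xQ^{-3/8}\log^4x)$. As $\log x\le t^{3/2}$, the lemma follows. ∎

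**Proposition 4.3.** *Let $\alpha=1/2+\delta$ with $y^{-3/2}\le|\delta|\le t^{-4/9}$, and put $v=s|\delta|$. Then*
$$F_Y(\alpha;h)\le L_0+\log2+\frac{\max(W(v),0)}t+O(\varepsilon).$$
*If $v\in\mathcal V$, then $F_Y(\alpha;h)=M_0+O(\varepsilon)$.*

*Proof.* We have $F_Y(\alpha;h)-L_0=-\operatorname{Re}\sum_nh(n)e(n\alpha)/n$. Let $r$ be the least positive integer up to $Q$ that minimizes $\|r\alpha\|$. Write $\alpha=a/r+\beta$ with $(a,r)=1$ and $r|\beta|=\|r\alpha\|$, and put $N_0=\min(X,Q/\|r\alpha\|)$.

By Lemma 4.2, partial summation and (2.1), the terms with $n>\max(y,N_0)$ contribute $O(t^{-2})$. If $N_0\le y$, we obtain $F_Y(\alpha;h)-L_0=\log|2\sin\pi\alpha|+O(t^{-2})$, which suffices.

Suppose that $N_0>y$. Then $|\beta|<Q/y$ and $r\ge2$. Put $N=t^3N_0$ and $z=1/N-2\pi i\beta$. Inserting the weight $e^{-n/N}$ costs $O(t^{-3})$ for $n\le N_0$, and $O(t^{-2})$ for $n>N_0$ by the same partial summation. Comparing with the corresponding series for the function $1$, we get
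$$F_Y(\alpha;h)=L_0+\log|2\sin\pi\alpha|+\operatorname{Re}S+O(t^{-2}),\tag{4.2}$$
where
$$S:=\sum_{n\ge1}\frac{1-h(n)}{n}e\Big(\frac{na}r\Big)e^{-zn}.$$

**Case 1.** $r=2$. This case includes every $v\in\mathcal V$. Here $\beta=\delta$, $N|\delta|=t^{83}/2$ and $N\le y^{7/4}$. The terms with $n>y^2$ are negligible, and for $n\le y^2$ we have $1-h(n)=\sum_{p\mid n}(1-h(p))$. Write $n=jp$. Since $|z|N\ll t^{83}$, the prime number theorem with its classical error term gives
$$S=\sum_{j\ge1}\frac{(-1)^j}{j}\int_y^\infty\frac{1-h_0(x)}{x\log x}e^{-jzx}dx+O(t^{-2}).\tag{4.3}$$

Let $v_0<\min\mathcal V$ be a small positive constant, and suppose first that $v<v_0$. The real part of the main term in (4.3) is
$$-\int_y^\infty\frac{1-h_0(x)}{x\log x}\log|1+e^{-zx}|\,dx.$$
For $x\le s/(4v)$ we have $\log|1+e^{-zx}|\ge1/10$ and $\log x\le2t$. So this range contributes at most $-c\log(1/v)/t$, for some $c>0$. The function $\log|1+e^{-zx}|$ has a primitive that is $O(1/|\delta|)$, so the remaining range contributes $O(1/t)$. Hence $\operatorname{Re}S\le O(t^{-2})$ if $v_0$ is small enough.

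Now let $v\ge v_0$. After the substitution $x\mapsto sx$, the integral in (4.3) becomes $t^{-1}\int_{t^{-10}}^\infty g_s(x)e^{-jzsx}dx$, where
$$g_s(x)=\frac{t\,(1-h_0(sx))}{x(t+\log x)}.$$
We make three changes to $\int_{t^{-10}}^\infty g_s(x)e^{-jzsx}dx$.

- We replace $g_s$ by $g$. Their difference has total variation $O((\log t)/t)$ on the range of integration, so this costs $O((\log t)/(jt))$.
- We extend the integral down to $0$, which costs $O(\min(t^{-10},1/j))$.
- We replace $G(jzs)$ by $G(-2\pi ij\delta s)$, which costs $O(\min(t^{-83},1/j))$ by the bounds for $G$ and $G'$.

By (4.1) we obtain $\operatorname{Re}S=W(v)/t+O(t^{-2}\log t)$. With (4.2), this proves both claims in Case 1.

**Case 2.** $r\ge3$. Since $|a/r-1/2|\ge1/(2r)$, we have $r\gg t^{4/9}$. We show that $\operatorname{Re}S\le O(\varepsilon)$. By Mellin inversion on the line $\operatorname{Re}\nu=t^{-2}$,
$$S=\frac1{2\pi i}\int\Gamma(\nu)z^{-\nu}\sum_{n\ge1}\frac{(1-h(n))e(na/r)}{n^{1+\nu}}\,d\nu .$$
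We have $|z|^{-\operatorname{Re}\nu}\ll1$ and $\pi/2-|\arg z|\gg t^{-83}$. By Stirling's formula, the range $|\nu|>t^{85}$ is negligible, and in the remaining range $\Gamma(\nu)z^{-\nu}\ll|\nu|^{-1}+|\nu|^{-1/2}$.

Sort the integers $n$ by $d=(n,r)$, and expand $e(na/r)$ in characters $\psi$ modulo $r/d$. Note that $h(d)=1$. The Dirichlet series attached to $\psi$ is $L(1+\nu,\psi)(1-R_\psi(\nu))$, where
$$R_\psi(\nu)=\exp\Big(-\sum_{p>y}\frac{(1-h(p))\psi(p)}{p^{1+\nu}}+O\Big(\frac1y\Big)\Big).$$
For non-principal $\psi$, the Siegel–Walfisz theorem gives $R_\psi=1+O(e^{-c\sqrt t})$. These characters are therefore negligible. The principal characters combine to a Ramanujan sum, and we get
$$S=\frac{1}{2\pi i\,\phi(r)}\int\Gamma(\nu)z^{-\nu}\zeta(1+\nu)(1-R(\nu))C_r(\nu)\,d\nu+O(t^{-2}),\tag{4.4}$$
where
$$R(\nu)=\frac1{\zeta(1+\nu)}\sum_{n\ge1}\frac{h(n)}{n^{1+\nu}},\qquad C_r(\nu)=\sum_{d\mid r}\frac{\mu(r/d)}{d^{\nu}}=r^{-\nu}\prod_{p\mid r}(1-p^\nu).$$

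For $|\nu|\le t^{85}$ we have
$$1-R(\nu)\ll\min\big(1,1/(t|\nu|)\big).$$
If $|\nu|\le1/t$, this follows from $L_0\ll t$ and $|\zeta(1+\nu)|\gg t$. Otherwise we apply the prime number theorem to the prime sum in $\log R$ and integrate by parts. Here we use that $(1-h_0(x))/\log x$ has total variation $O(1/t)$.

If $r$ has at least two distinct prime factors, then $C_r(\nu)\ll r^{o(1)}\min(1,|\nu|^2)$. Also $\zeta(1+\nu)\ll1/|\nu|+\log(2+|\nu|)$. Hence the main term of (4.4) is
$$\ll r^{-1+o(1)}\frac{\log t}t\ll\varepsilon.$$

If $r$ is a power of a prime $p$, then $C_r(\nu)\ll r^{o(1)}\min(1,|\nu|)$. For $|\nu|\le1$ we also have $z^{-\nu}-|z|^{-\nu}\ll|\nu|$. So the same estimate allows us to replace $z$ by $|z|$ in (4.4), at a cost $O(\varepsilon)$. The main term then equals
$$\frac1{\phi(r)}\sum_{n\ge1}\frac{1-h(n)}n\big(e^{-r|z|n}-e^{-r|z|n/p}\big)\le0 .\qquad∎$$

## 5. The Laplace transform

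Define
$$\mathcal I:=sZ-{\sum}^*\log I_0(s/p).$$
We evaluate $L_0$ and $\mathcal I$ by the prime number theorem, as is done for similar sums in [5] and in [7, Proposition 3.4].

**Lemma 5.1.** *We have*
$$L_0=e^\gamma\Big(t-A+\frac{A_1+A^2/2}{t}+O(t^{-2})\Big),\qquad\mathcal I=\frac st\Big(1+\frac{1+A}t+O(t^{-2})\Big).$$

*Proof.* Replace the sums over primes by integrals and substitute $p=s/\lambda$. Then $t^{-20}\le\lambda\le t^{10}$, and
$$\frac1{\log p}=\frac1t+\frac{\log\lambda}{t^2}+O\Big(\frac{\log^2\lambda}{t^3}\Big).$$
The resulting integrals may be extended to $(0,\infty)$ with negligible error. Therefore
$$\log\frac{L_0}{L_s(1)}={\sum}^*\frac{h(p)-\mathbf 1_{p\le s}}p+O\Big(\frac1y\Big)=\frac{A_0}t+\frac{A_1}{t^2}+O(t^{-3}).$$
Since $L_s(1)=e^\gamma t\,(1+O(t^{-3}))$, the first formula follows.

Next put $\ell(\lambda)=\lambda^{-1}\log I_0(\lambda)$, so that $\ell'=(H-\ell)/\lambda$. In the same way,
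$$\mathcal I=\frac st\Big(\int_0^\infty\ell'(\lambda)\,d\lambda+\frac1t\int_0^\infty\ell'(\lambda)\log\lambda\,d\lambda+O(t^{-2})\Big).$$
The first integral is $1$. By parts, the second is $-\int_0^\infty(\ell(\lambda)-\mathbf 1_{\lambda>1})\,d\lambda/\lambda=A+1$. ∎

**Lemma 5.2.** *Let $\lambda_p$ be complex numbers with $\sum_{p\le Y}|\lambda_p|\ll s\sigma$. The mean of $\exp(\operatorname{Re}\sum_{p\le Y}\lambda_p\chi(p))$ over the odd characters is $(1+o(1))\prod_{p\le Y}I_0(|\lambda_p|)$.*

*Proof.* Let $J$ be the integer part of a large constant multiple of $s\sigma$. Replacing the exponential by its Taylor polynomial of degree $J$ causes a uniform error $o(1)$.

Since $J\log Y\ll s\log t=o(\log q)$, we have $Y^J<q/2$. For $m,n<q/2$, the mean of $\chi(m)\overline\chi(n)$ over the odd characters is $\mathbf 1_{m=n}$. So the polynomial has the same mean as when the $\chi(p)$ are independent and uniformly distributed on the unit circle. The lemma follows, since the product is at least $1$. ∎

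For a character $\chi$ put
$$U:={\sum}^*\frac{\operatorname{Re}\chi(p)-h(p)}p,\qquad\text{so that}\qquad|L_Y(\chi)|=\frac{|L_y(\chi)|}{\Pi}L_0e^U\Big(1+O\Big(\frac1y\Big)\Big).\tag{5.1}$$

**Proposition 5.3.** *The proportion of odd $\chi$ with $|L_Y(\chi)|\ge L_0-t^{-3}$ is at least $2\exp(-\mathcal I-2st^{-5})$.*

*Proof.* Let $\lambda_p=yt^6/p$ for $p\le y$, and $\lambda_p=s/p$ for $y<p\le Y$. Consider the probability measure on the odd characters that is proportional to $\exp(\sum_{p\le Y}\lambda_p\operatorname{Re}\chi(p))$, and write $\mathbb E$ for its expectation.

Put $U'=\sum_{p\le y}(1-\operatorname{Re}\chi(p))/p$. We apply Lemma 5.2, using $H'\le1$ and $I_0(\lambda)\asymp e^\lambda/\sqrt\lambda$ for $\lambda\ge1$. This gives
$$\mathbb E\exp\Big(\frac{yt^6U'}2\Big)\ll\prod_{p\le y}\frac{e^{\lambda_p/2}I_0(\lambda_p/2)}{I_0(\lambda_p)}=e^{O(y/t)},\qquad\mathbb E\exp(\pm\sqrt y\,U)\ll\exp\Big({\sum}^*\frac y{p^2}\Big)\ll1 .$$
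Hence the set of characters with $U'\le t^{-6}$ and $|U|\le t^{-5}$ has measure at least $1/2$. On this set $|L_Y(\chi)|=L_0+O(t^{-4})$, by (3.3) and (5.1). Its proportion among the odd characters is
$$\gg\exp\Big(-\sum_{p\le y}\lambda_p-sZ-st^{-5}\Big)\prod_{p\le Y}I_0(\lambda_p)=\exp\big(-\mathcal I-st^{-5}+O(y)\big).\qquad∎$$

In the matching upper bound, the coefficients are allowed to depend on $\chi$.

**Proposition 5.4.** *For all odd $\chi$ outside a proportion $\exp(-\mathcal I-3st^{-5})$, the following holds. Let $\alpha\in\mathbb R$, let $|z_1|,|z_2|\le3$, and put $c_p=z_1F_y(p\alpha;\chi)/t+z_2$. If $|c_p|\le d_p\le10$, then*
$$\operatorname{Re}{\sum}^*\frac{\chi(p)c_p}{p}\le{\sum}^*\frac{h(p)d_p}p+O\Big({\sum}^*\frac{(d_p-1)^2}p+t^{-5}\Big).\tag{5.2}$$

*Proof.* Replace each $\chi(p)$ with $p\le y$ by a nearest $\lceil t^8\rceil$-th root of unity. Replace $\alpha$ modulo $1$ by a nearest multiple of $1/\lceil e^{t^2}\rceil$, and $z_1,z_2$ by points of a grid of mesh $t^{-7}$. By (3.2) and (2.1), each $c_p$ changes by $O(t^{-6})$. The new vector $(c'_p)$ belongs to a set of at most $e^y$ vectors, and this set does not depend on $\chi$.

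Fix one such vector. By Lemma 5.2 and Markov's inequality,
$$\operatorname{Re}{\sum}^*\frac{\chi(p)c'_p}{p}\le Z+\frac1s{\sum}^*\Big(\log I_0\Big(\frac{s|c'_p|}p\Big)-\log I_0\Big(\frac sp\Big)\Big)+4t^{-5}$$
outside a proportion $2\exp(-\mathcal I-4st^{-5})$ of the odd characters. The union of these exceptional sets is within the stated bound.

Since $0\le H\le1$, we may replace $c_p'$ by $c_p$ on the left and $|c'_p|$ by $d_p$ on the right, at a cost $O(t^{-6})$. Finally, for $\lambda>0$ and $0\le d\le10$,
$$\log I_0(\lambda d)-\log I_0(\lambda)\le\lambda H(\lambda)(d-1)+O\big(\lambda(d-1)^2\big).$$
For $d\ge1/2$ this follows from $H'(x)\ll1/x$. For $d<1/2$ it holds because the left side is negative. ∎

## 6. The structure and the distribution of large values

Call an odd character *regular* if it satisfies the conclusions of Lemma 2.1 and Proposition 5.4. Since $\mathcal I\sim s/t$, the proportion of irregular characters is at most
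$$2\exp(-\mathcal I-3st^{-5}).\tag{6.1}$$

**Proposition 6.1.** *Let $\chi$ be regular, and let $\alpha=1/2+\delta\in[0,1]$ satisfy $|F_Y(\alpha;\chi)|\ge L_0+\log2-1/t$. Then $y^{-3/2}\le|\delta|\le t^{-4/9}$. Moreover, with $\Delta=T(\alpha)-|F_y(\alpha;\chi)|\ge0$,*
$$|F_Y(\alpha;\chi)|\le F_Y(\alpha;h)-\Delta/2+O(\varepsilon).\tag{6.2}$$

*Proof.* Choose $\zeta$ of modulus $1$ with $\zeta F_Y(\alpha;\chi)\ge0$. Apply (5.2) with $c_p=\zeta F_y(p\alpha;\chi)/(\Pi+1)$ and $d_p=1$. By (3.4),
$$|F_Y(\alpha;\chi)|\le|F_y(\alpha;\chi)|+\Pi Z+O(t\sigma^2).$$
Since $L_0=\Pi+\Pi Z+O(t\sigma^2)$, it follows that
$$D(\alpha)-\Delta\ge\log2-O\Big(\frac{\log^2t}t\Big).$$
By (3.1) we obtain $\Delta\ll(\log^2t)/t$ and $\delta\ll(\log t)/\sqrt t$. Lemma 3.1(b) with $a/r=1/2$ excludes $|\delta|<y^{-3/2}$, because $\rho(3/2)<1$.

Next, at most one prime $p\le y$ satisfies $\|p\alpha\|<y^{-3/2}$. Indeed, two such primes would give fractions $a/p$ and $a'/p'$ near $\alpha$ with $|ap'-a'p|<1$, and both fractions would then be integers. If such a prime exists, it is odd, and so $1/p\ll|\delta|+y^{-3/2}\ll(\log t)/\sqrt t$. Lemma 3.4 and Cauchy's inequality now give
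$$\sum_{p\le y}\frac{|\chi(p)-1|}p\ll\frac{\log t}{\sqrt t}.$$
By (3.2), Lemma 3.3 applies to $\chi$ with $K\ll\sqrt t\log t$. Its error term is then $O(\varepsilon)$.

Now apply (5.2) with the $c_p$ of Lemma 3.3 and with $d_p=T(p\alpha)/|F_y(\alpha;\chi)|$. Lemma 3.2 gives $\sum^*(d_p-1)^2/p\ll(\log t)^3/t^3$. Hence
$$|F_Y(\alpha;\chi)|\le x\,e^{S'/x}+O(\varepsilon),\qquad x=T(\alpha)-\Delta,\qquad S'={\sum}^*\frac{h(p)T(p\alpha)}p\ll t\sigma.$$
For $x\asymp t$, the derivative of $xe^{S'/x}$ is $1+O(\sigma^2)$. Its value at $x=T(\alpha)$ is $F_Y(\alpha;h)+O(\varepsilon)$, by Lemma 3.3 for $h$. This proves (6.2). ∎

Together with Proposition 4.3, this shows that every regular character satisfies
$$\max_\alpha|F_Y(\alpha;\chi)|\le M_0+O(\varepsilon).\tag{6.3}$$

The next lemma links $F_Y(\alpha;\chi)$ to $L_Y(\chi)$.

**Lemma 6.2.** *Let $\chi$ be regular and $\|\alpha\|\ge1/4$. Suppose that $\sum_{p\le y}|\chi(p)-1|^2/p\le\xi/t$, where $\varepsilon\le\xi\le t^{-4/3}$. Put*
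$$E_0=\big||L_Y(\chi)|-L_0\big|,\qquad E_\alpha=\big||F_Y(\alpha;\chi)|-F_Y(\alpha;h)\big|.$$
*Then $E_0\ll E_\alpha+\xi\log t$ and $E_\alpha\ll E_0+\xi\log t$.*

*Proof.* By (3.3) we have $|L_y(\chi)|=\Pi+O(\xi)$. By Cauchy's inequality, $\arg L_y(\chi)\ll(\xi\log t/t)^{1/2}$. Thus
$$\sum_{P(a)\le y}\frac{|\chi(a)-1|^2}a=2\big(\Pi-\operatorname{Re}L_y(\chi)\big)\ll\xi\log t,$$
and so $\sum_{P(a)\le y}|\chi(a)-1|/a\ll(t\xi\log t)^{1/2}\ll1$. It follows that, for all $\theta$,
$$\operatorname{Re}F_y(\theta;\chi)=T(\theta)+O(\xi\log t),\qquad\operatorname{Im}F_y(\theta;\chi)\ll(t\xi\log t)^{1/2}.$$
With $c_p$ as in Lemma 3.3, we deduce that
$$|F_y(\alpha;\chi)|=T(\alpha)+O(\xi\log t),\qquad\operatorname{Re}c_p=\frac{T(p\alpha)}{T(\alpha)}+O\Big(\frac{\xi\log t}t\Big).$$

Put $U_\alpha=\operatorname{Re}\sum^*(\chi(p)-h(p))c_p/p$, and note that $U,U_\alpha\ll\sigma$. Apply Lemma 3.3 to both $\chi$ and $h$, with $K\ll\log t$, and recall (5.1). We obtain
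$$|F_Y(\alpha;\chi)|=F_Y(\alpha;h)e^{U_\alpha}+O(\xi\log t),\qquad|L_Y(\chi)|=L_0e^U+O(\xi).\tag{6.4}$$

Finally, apply (5.2) to the coefficients $2c_p-1$ and to the coefficients $2-c_p$, taking $d_p$ to be their moduli. In each case the modulus differs from the real part by $O(|c_p-1|^2)$. With $e_1=(\log t)^3/t^3$, this gives
$$2U_\alpha-U\le O(e_1),\qquad2U-U_\alpha\le O(e_1).$$
These inequalities imply $U,U_\alpha\le O(e_1)$. They then imply $|U|\ll|U_\alpha|+e_1$ and $|U_\alpha|\ll|U|+e_1$. The lemma follows from (6.4), since $L_0\asymp F_Y(\alpha;h)\asymp t$. ∎

**Proposition 6.3.** *Let $\chi$ be regular.*

(a) *If $|L_Y(\chi)|\ge L_0-\varepsilon$, then $\max_\alpha|F_Y(\alpha;\chi)|\ge M_0-O(\varepsilon\log t)$.*

(b) *If $\alpha\in[0,1]$ and $|F_Y(\alpha;\chi)|\ge M_0-\varepsilon\log^2t$, then $|L_Y(\chi)|=L_0+O(t^{-4/3})$ and $\operatorname{dist}(s|\alpha-1/2|,\mathcal V)=o(1)$.*

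*Proof.* (a) Taking $c_p=d_p=1$ in (5.2) gives $U\le O(t^{-5})$. By (5.1) and (3.3), we have $E_0\ll\varepsilon$, and the hypothesis of Lemma 6.2 holds with $\xi\asymp\varepsilon$. Apply that lemma at $\alpha=1/2+v/s$ with $v\in\mathcal V$, and use Proposition 4.3.

(b) Put $v=s|\alpha-1/2|$. Propositions 6.1 and 4.3 give
$$\Delta\ll\varepsilon\log^2t,\qquad E_\alpha\ll\varepsilon\log^2t,\qquad W(v)\ge\kappa-o(1).$$
By Lemma 4.1, $\operatorname{dist}(v,\mathcal V)=o(1)$. In particular $v\asymp1$, so $\|p\alpha\|\ge y^{-3/2}$ for every $p\le y$. By Lemma 3.4, the hypothesis of Lemma 6.2 holds with $\xi\asymp\varepsilon\log^4t$. Therefore $E_0\ll\varepsilon\log^5t\ll t^{-4/3}$. ∎

*Proof of Theorems 1 and 2.* By Lemma 5.1 we may choose $s$ so that
$$e^\gamma\tau=M_0-\tfrac12\varepsilon\log^2t+O(t^{-2})\qquad\text{or}\qquad e^\gamma\tau=L_0-\tfrac12\varepsilon+O(t^{-2}),\tag{6.5}$$
according as $\mathcal C$ is defined by $m(\chi)$ or by $|L(1,\chi)|$. Then $t=\tau+O(1)$, and the range of $\tau$ ensures that $s(\log t)^{3/2}\le\log q$.

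By Lemma 2.1 and Proposition 6.3(a), every regular character counted in Proposition 5.3 lies in $\mathcal C$. In view of (6.1), the proportion of odd characters that lie in $\mathcal C$ is at least
$$\exp(-\mathcal I-2st^{-5}).\tag{6.6}$$
So the irregular characters make up a proportion at most $2\exp(-st^{-5})\le\exp(-e^\tau/\tau^6)$ of $\mathcal C$.

Let $\chi\in\mathcal C$ be regular, and put $\alpha=N_\chi/q$. Then $|F_Y(\alpha;\chi)|\ge M_0-\varepsilon\log^2t$. For the first choice of $\mathcal C$ this follows from Lemma 2.1. For the second we also use Proposition 6.3(a). Now (6.3) and Proposition 6.3(b) give
$$\frac\pi{\sqrt q}M(\chi)=L_0+\log2+\frac\kappa t+O(t^{-4/3}),\qquad|L(1,\chi)|=L_0+O(t^{-4/3}).$$
This proves Theorem 1.

By Lemma 5.1, $s=\exp(e^{-\gamma}|L(1,\chi)|+A)(1+O(1/t))$. Since also $s\asymp e^\tau$, Theorem 2 follows from Proposition 6.3(b). ∎

*Proof of Theorem 3.* With the first choice of $s$ in (6.5), the bound (6.6) gives
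$$\Phi_q^-(\tau)\ge\exp(-\mathcal I-2st^{-5}).$$
For the upper bound, choose $s$ instead so that $e^\gamma\tau=M_0+\varepsilon\log t+O(t^{-2})$. By (6.3) and Lemma 2.1, no regular character has $m(\chi)>\tau$. Hence $\Phi_q^-(\tau)\le e^{-\mathcal I}$, by (6.1).

For both choices of $s$, Lemma 5.1 gives
$$t=\tau+A-\eta-\frac{A_1+A^2/2+e^{-\gamma}\kappa}{\tau}+O(\tau^{-4/3}),$$
and therefore
$$\mathcal I=\frac{e^t}t\Big(1+\frac{1+A}t+O(t^{-2})\Big)=\frac{e^{\tau+A-\eta}}\tau\Big(1+\frac B\tau+O(\tau^{-4/3})\Big).\qquad∎$$
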